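\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Sharp quantization asymptotics for Markov-type measures]{Sharp asymptotics of the quantization error for Markov-type measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quantization error of order $r>0$ for Markov-type measures on graph directed fractals, where the graph may be reducible. For ratio-specified fractals we obtain its exact order with no gaps required between the cylinder sets. For map-specified fractals with a strong open set condition we obtain an asymptotic formula. It involves an almost periodic factor, which is constant in the non-arithmetic case, and in that case we also identify the limit distribution of optimal points. For strongly connected graphs and arbitrary overlaps, in particular for every self-similar measure, the upper quantization coefficient is finite; the lower one is positive under the weak separation condition. Four examples show that the remaining hypotheses cannot be dropped.
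\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the rate at which a Markov-type measure on a graph directed fractal can be approximated by measures with finite support. The order of this rate is known when the cylinder sets are separated by gaps. We remove the gaps, pass from the order to an asymptotic formula, and examine what is left when the cylinder sets overlap. General references for quantization are \cite{GL00,GN98}.

\subsection{Quantization dimension and quantization coefficient}

Fix $r>0$ and a norm on $\R^d$. Distances, diameters $|B|$ and similitudes refer to this norm. For a finite Borel measure $\nu$ with compact support, put
\[
V_n(\nu):=e_{n,r}(\nu)^r:=\inf_{1\le\card\alpha\le n}\int\dist(x,\alpha)^r\,d\nu(x).
\]
The upper and lower limits of $r\log n/(-\log V_n(\nu))$ are the quantization dimensions $\overline D_r(\nu)$ and $\underline D_r(\nu)$, written $D_r(\nu)$ when they agree. The upper and lower limits of $n^{r/s}V_n(\nu)$ are the quantization coefficients $\overline Q_r^s(\nu)$ and $\underline Q_r^s(\nu)$. We write $x\ll y$ if $x\le Cy$ with a constant $C$, and $x\asymp y$ if $x\ll y\ll x$.

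For self-similar measures with the open set condition, Graf and Luschgy \cite{GL01} showed that both coefficients are positive and finite at $s=D_r$. In the non-arithmetic case they coincide, and the optimal points have a limit distribution; see P\"otzelberger \cite{P04} and Graf and Luschgy \cite{GL05}. Without any separation, $D_r$ still exists for self-similar measures, by Kesseb\"ohmer, Niemann and Zhu \cite{KNZ}. Particular overlapping families are studied in \cite{RS,Zover}; in \cite{Zover} the coefficients are shown to be positive and finite for a class of finite type on the line.

\subsection{Graph directed fractals and Markov-type measures}

Let $G$ be a finite directed graph with vertices $1,\dots,N$. Loops and multiple edges are allowed, and we assume throughout that at least two edges leave each vertex. Let $\Omega_k$ be the set of paths with $k$ edges, so that $\Omega_0$ is the vertex set. Let $\Omega^*:=\bigcup_k\Omega_k$, and let $\Omega_\infty$ be the set of infinite paths. A path $\sigma\in\Omega^*$ starts at $\iota(\sigma)$ and ends at $v(\sigma)$. We write $\Omega_k(i)$ for the paths in $\Omega_k$ starting at $i$, $\sigma\ast\tau$ for concatenation, and $[\sigma]\subset\Omega_\infty$ for the set of extensions of $\sigma$.

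Every edge $\gamma$ carries numbers $p_\gamma,c_\gamma\in(0,1)$, with $\sum_{\gamma\in\Omega_1(i)}p_\gamma=1$ for all $i$. Their products along a path are $p_\sigma$ and $c_\sigma$. We fix a strictly positive probability vector $(\chi_i)_{i=1}^N$ and put $m_\sigma:=\chi_{\iota(\sigma)}p_\sigma$.

Let $J_1,\dots,J_N\subset\R^d$ be compact sets with non-empty interiors and diameters at most one. For $\sigma\in\Omega^*$ let the cylinder set $J_\sigma$ be an image of $J_{v(\sigma)}$ under a similitude of ratio $c_\sigma$, with $J_{\sigma\ast\gamma}\subset J_\sigma$. We assume that the construction is \emph{non-overlapping}:
\begin{equation}\label{NO}
\text{for every $k$, the interiors $J_\sigma^\circ$, $\sigma\in\Omega_k$, are pairwise disjoint.}
\end{equation}
Let $\pi$ send an infinite path to the common point of its cylinder sets. The image of $\pi$ is a \emph{ratio-specified} graph directed fractal \cite{MW}. The \emph{Markov-type measure} $\mu$ is the image under $\pi$ of the measure on $\Omega_\infty$ that gives $[\sigma]$ the mass $m_\sigma$. The image of its restriction to $[\sigma]$ is denoted by $\mu_\sigma$.

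The construction is \emph{map-specified} if there are similitudes $S_\gamma$ of ratio $c_\gamma$ such that $J_\sigma=S_\sigma(J_{v(\sigma)})$, where $S_\sigma$ is the composition along $\sigma$. In this case
\begin{equation}\label{inv}
\mu=\sum_{i=1}^N\chi_i\nu_i,\qquad \nu_i=\sum_{\gamma\in\Omega_1(i)}p_\gamma\,\nu_{v(\gamma)}\circ S_\gamma^{-1},
\end{equation}
with uniquely determined compactly supported probability measures $\nu_i$. Formula \eqref{inv} defines $\mu$ for arbitrary contracting similitudes, also when \eqref{NO} fails. Self-similar measures correspond to $N=1$.

\subsection{Statement of main results}

Put $a_\sigma:=-\log(p_\sigma c_\sigma^r)$, and let $A(\zeta)$ be the $N\times N$ matrix whose $(i,j)$ entry is the sum of $e^{-\zeta a_\gamma}$ over the edges from $i$ to $j$. Its spectral radius is at least $2$ at $\zeta=0$, is less than $1$ at $\zeta=1$, and decreases strictly in between. So it equals $1$ at a unique $q\in(0,1)$. Define $s_r$ by $q=s_r/(s_r+r)$.

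A strongly connected component $H$ of $G$ is \emph{critical} if the corresponding block $A_H(q)$ has spectral radius one. A \emph{chain} is a sequence of distinct critical components, each of which can be reached from the preceding one. Let $T\ge1$ be the length of a longest chain, and set
\[
R_n:=n^{-r/s_r}(\log n)^{(T-1)(1+r/s_r)}=n^{1-1/q}(\log n)^{(T-1)/q}.
\]
The closest earlier results assume that the $J_i$ are disjoint and that, for some $\delta>0$,
\begin{equation}\label{gap}
\dist(J_{\sigma\ast\gamma},J_{\sigma\ast\gamma'})\ge\delta\max\{|J_{\sigma\ast\gamma}|,|J_{\sigma\ast\gamma'}|\}\quad\text{for all $\sigma$ and all $\gamma\ne\gamma'$}.
\end{equation}

\begin{thmA}[Kesseb\"ohmer and Zhu \cite{KZ}; Zhu, Zhou and Sheng \cite{ZZS}]
Assume \eqref{gap}. Then $D_r(\mu)=s_r$ and $\underline Q_r^{s_r}(\mu)>0$, while $\overline Q_r^{s_r}(\mu)<\infty$ exactly when $T=1$ \cite{KZ}. More precisely, $V_n(\mu)\asymp R_n$ \cite{ZZS}.
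\end{thmA}

Our first result is that \eqref{gap} is superfluous.

\begin{thm}\label{thm1}
For every non-overlapping ratio-specified construction, $V_n(\mu)\asymp R_n$ as $n\to\infty$.
\end{thm}

For the asymptotic formula we use a strong open set condition:
\begin{equation}\label{SOSC}
\text{each critical component contains a path $\omega$ with $J_\omega\subset J^\circ_{\iota(\omega)}$.}
\end{equation}
A map-specified construction with \eqref{gap} satisfies this once each $J_i$ is replaced by a small closed neighbourhood of $\supp\nu_i$ and the space is rescaled. For a Euclidean self-similar measure with the open set condition, it can be arranged by Schief's theorem \cite{Sch}.

To each longest chain we attach the closed subgroup of $\R$ generated by the numbers $a_\sigma$, where $\sigma$ runs through the closed paths in the members of the chain. Let $\mathcal P$ be the intersection of these groups. The \emph{non-arithmetic case} is $\mathcal P=\R$. Almost periodic functions are meant in the sense of Bohr.

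\begin{thm}\label{thm2}
Let the construction be map-specified and satisfy \eqref{NO} and \eqref{SOSC}.
\begin{enumerate}
\item[(a)] There is an almost periodic function $\Psi$ with $\inf\Psi>0$ such that
\[
V_n(\mu)=R_n\big(\Psi(\log n-(T-1)\log\log n)+o(1)\big).
\]
Every element of $q\mathcal P$ is a period of $\Psi$.
\item[(b)] In the non-arithmetic case there is a non-negative vector $(\kappa_i)$, fixed by $A(q)$ and independent of $(\chi_i)$, such that $\kappa:=\sum_i\chi_i^q\kappa_i>0$ and
\[
\lim_{n\to\infty}\frac{V_n(\mu)}{R_n}=\frac q{1-q}\Big(\frac{(1-q)\kappa}{q^{T-1}}\Big)^{1/q}.
\]
Moreover, if $\card\alpha_n\le n$ and $\int\dist(x,\alpha_n)^rd\mu\sim V_n(\mu)$, then $n^{-1}\sum_{a\in\alpha_n}\delta_a$ converges weakly. The limit is the image under $\pi$ of the Markov measure that gives $[\sigma]$ the mass $\varrho_\sigma:=(m_\sigma c_\sigma^r)^q\kappa_{v(\sigma)}/\kappa$.
\end{enumerate}
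\end{thm}

Finally we drop \eqref{NO}. For $0<\delta\le1$ let $\Gamma(\delta)$ be the set of paths $\sigma$ with $c_\sigma\le\delta$ no proper initial segment of which has this property. The \emph{weak separation condition} (cf.\ \cite{LN}) asks for a constant $L_0$ such that, for all $\delta$, any ball of radius $\delta$ meets $S_\sigma(\supp\nu_{v(\sigma)})$ for at most $L_0$ distinct pairs $(S_\sigma,v(\sigma))$ with $\sigma\in\Gamma(\delta)$.

\begin{thm}\label{thm3}
Let $G$ be strongly connected, let the $S_\gamma$ be arbitrary contracting similitudes, and suppose that the measure $\mu$ in \eqref{inv} has infinite support. Then $D:=D_r(\mu)$ exists, $0<D\le d$, and $\overline Q_r^D(\mu)<\infty$. Under the weak separation condition we also have $\underline Q_r^D(\mu)>0$.
\end{thm}

Here $D$ may be smaller than $s_r$. One would like to have Theorem \ref{thm2} with no geometric hypothesis at all, but the examples in Section \ref{sec:ex} rule this out. The formula fails for ratio-specified constructions even under \eqref{gap}, and for map-specified ones without \eqref{SOSC}. With overlaps, $\underline Q_r^D(\mu)$ may vanish, and for reducible $G$ even $D_r(\mu)$ may fail to exist. We leave open whether, in the setting of Theorem \ref{thm3}, $n^{r/D}V_n(\mu)$ is always asymptotically almost periodic in $\log n$.

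Several of our tools have known ancestors. We use the Lagrangian form of the quantization problem, which is standard in information theory \cite{GN98}. Renewal theory was applied to covering numbers of self-similar sets by Lalley \cite{La}, and the non-arithmetic condition enters quantization in \cite{P04,GL05}. The proof of Theorem \ref{thm3} combines adaptive dyadic partitions, as in \cite{KNZ}, with supermultiplicativity arguments in the spirit of Falconer \cite{Fa} and of Peres and Solomyak \cite{PS}. The role of \eqref{gap} is taken over by Lemma \ref{select}.

\section{Notations and preliminary facts}

Let $\underline c:=\min_\gamma c_\gamma$ and $\overline c:=\max_\gamma c_\gamma$. For a finite measure $\nu$ with compact support and $t\in\R$, define
\[
F(\nu):=\inf_\alpha\Big(\card\alpha+\int\dist(x,\alpha)^rd\nu\Big)=\min_{n\ge1}\big(n+V_n(\nu)\big),\qquad F_\nu(t):=F(e^t\nu),
\]
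where $\alpha$ runs through the non-empty finite subsets of $\R^d$.

\begin{lem}\label{basic}
{\rm(a)} The functional $F$ is monotone, concave and subadditive. We have $1\le F(\nu)\le1+\nu(\R^d)|\supp\nu|^r$, and $F(\nu\circ S^{-1})=F(c^r\nu)$ for a similitude $S$ of ratio $c$. For $u\ge0$ we have $F_\nu(t)\le F_\nu(t+u)\le e^uF_\nu(t)$; in particular $F_\nu$ is continuous.

{\rm(b)} Let $\lambda_1+\dots+\lambda_m\le\nu$, where $\lambda_k$ is carried by a non-empty set $B_k$ with $|B_k|\le\delta_k$. If $\dist(B_k,B_l)>\delta_k+\delta_l$ for $k\neq l$, then $F(\nu)\ge\sum_k(F(\lambda_k)-1)$.
\end{lem}

\begin{proof}
$F$ is an infimum of increasing affine functionals, and subadditivity follows by taking unions of sets $\alpha$. The rest of (a) is immediate. For (b), given $\alpha$, the sets $\alpha_k:=\{a\in\alpha:\dist(a,B_k)\le\delta_k\}$ are disjoint. Pick $x_k\in B_k$. On $B_k$ we have $\dist(x,\alpha_k\cup\{x_k\})\le\dist(x,\alpha)$, so $F(\lambda_k)-1\le\card\alpha_k+\int\dist(x,\alpha)^rd\lambda_k$. Now sum over $k$.
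\end{proof}

\begin{lem}\label{transfer}
Let $0<\xi<1$ and $k\ge0$. If $F_\nu(t)\ll e^{\xi t}t^k$ for large $t$, then $V_n(\nu)\ll n^{1-1/\xi}(\log n)^{k/\xi}$ for large $n$. The same holds with $\gg$ in both places.
\end{lem}

\begin{proof}
Let $t=\xi^{-1}\log(n/(\log n)^k)+B$. In the first case, a suitable constant $B$ gives $F_\nu(t)\le n$. A minimizer $m$ of $m+e^tV_m(\nu)$ is then at most $n$, so $V_n(\nu)\le V_m(\nu)\le ne^{-t}$. In the second case, a suitable $B$ gives $2n\le F_\nu(t)\le n+e^tV_n(\nu)$.
\end{proof}

The next lemma will be applied both to cylinder sets and to dyadic cubes. Consider finitely many rooted trees in which every node has a bounded, non-zero number of children. Each node $\sigma$ carries a non-empty set $J_\sigma\subset\R^d$, a size $c_\sigma\ge|J_\sigma|$ and a mass $m_\sigma\in[0,1]$. Roots have size one. On passing to a child, the set and the mass do not increase, and the size is multiplied by a factor in $[\eta,1-\eta]$, where $\eta>0$ is fixed. Call $\sigma,\tau$ \emph{neighbours} if $\dist(J_\sigma,J_\tau)\le4(c_\sigma+c_\tau)$. We assume that for each $R\ge1$ there is $L(R)$ such that
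\begin{equation}\label{BN}
\text{every $\sigma$ has at most $L(R)$ neighbours $\tau$ with $R^{-1}\le c_\tau/c_\sigma\le R$.}
\end{equation}
Put
\[
\Lambda(t):=\{\sigma:m_\sigma c_\sigma^r\ge e^{-t}\},\qquad\phi(t):=\card\Lambda(t).
\]
Let $\phi^*(t)$ be the largest cardinality of a subset of $\Lambda(t)$ in which no two distinct nodes are neighbours. Let $\partial\Lambda(t)$ consist of the nodes outside $\Lambda(t)$ whose parents lie in $\Lambda(t)$. Then $\card\partial\Lambda(t)\ll\phi(t)$. Once $\Lambda(t)$ contains all roots, each infinite branch passes through exactly one node of $\partial\Lambda(t)$.

\begin{lem}\label{select}
There is $C_0$ such that for every $B>0$ there is $C_B$ with
\[
\phi(t)\le C_B\,\phi^*(t)+C_0\,\phi(t-B)\qquad(t\in\R).
\]
In particular, if $\phi(t)\asymp e^{\xi t}t^k$ for large $t$, with $\xi>0$, then $\phi^*(t)\asymp\phi(t)$ for large $t$.
\end{lem}

\begin{proof}
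Call $\sigma\in\Lambda(t)$ bad if it has a neighbour $\omega\in\Lambda(t-B)$ with $\eta c_\sigma\le c_\omega\le c_\sigma$, and good otherwise. There are at most $C_0\phi(t-B)$ bad nodes, with $C_0:=L(1/\eta)$.

Let $\sigma$ be good, and let $\tau\in\Lambda(t)$ be a neighbour of $\sigma$ with $c_\tau\le c_\sigma$. Let $\omega$ be the first node with $c_\omega\le c_\sigma$ on the way from the root to $\tau$. Then $c_\omega\ge\eta c_\sigma$, and $\omega$ is a neighbour of $\sigma$. Hence $\omega\notin\Lambda(t-B)$, so
\[
e^{B-t}>m_\omega c_\omega^r\ge m_\tau c_\tau^r(c_\omega/c_\tau)^r\ge e^{-t}(\eta c_\sigma/c_\tau)^r.
\]
Thus the sizes of two good neighbours differ by a factor of at most $e^{B/r}/\eta$. So a good node has at most $C_B:=L(e^{B/r}/\eta)$ good neighbours, itself included. A greedy choice shows that there are at most $C_B\phi^*(t)$ good nodes.

For the last assertion, choose $B$ so that $C_0\phi(t-B)\le\phi(t)/2$ for large $t$.
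\end{proof}

Let $U_{ij}$ be the measure $\sum_\sigma e^{-qa_\sigma}\delta_{a_\sigma}$ on $[0,\infty)$, the sum being over all paths from $i$ to $j$. The counting estimate in part (a) below is essentially contained in \cite{ZZS}. We include a proof because its steps are needed again.

\begin{lem}\label{renewal}
{\rm(a)} For $t\ge0$ we have $U_{ij}([t,t+1])\ll(1+t)^{T-1}$ and
\[
\card\{\sigma\in\Omega^*:a_\sigma\le t\}\asymp e^{qt}(1+t)^{T-1}.
\]

{\rm(b)} Let $z$ be continuous with $|z(t)|\ll e^{-\varepsilon|t|}$ for some $\varepsilon>0$. Then
\[
(U_{ij}*z)(t)=t^{T-1}(\Phi(t)+o(1))\qquad(t\to\infty),
\]
where $\Phi$ is almost periodic and every element of $\mathcal P$ is a period of $\Phi$.
\end{lem}

\begin{proof}
(a) For a component $H$, which may be a single vertex without loops, define $U^H_{ij}$ in the same way using only paths in $H$. Every path splits uniquely into paths in distinct components, joined by single edges. Hence $U_{ij}$ is a finite sum of positive multiples of translates of convolutions of measures $U^H_{i'j'}$, and each convolution has at most $T$ factors with $H$ critical.

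If $H$ is not critical, $A_H(q)$ has spectral radius less than one, so $U^H_{ij}$ is finite. If $H$ is critical, let $\xi$ be a positive vector fixed by $A_H(q)$. The numbers $e^{-qa_\gamma}\xi_{v(\gamma)}/\xi_{\iota(\gamma)}$ are the transition probabilities of a random path in $H$. For this path started at $i$, the expected number of initial segments $\sigma$ with $v(\sigma)=j$ and $a_\sigma\in I$ is $U^H_{ij}(I)\xi_j/\xi_i$. The steps $a_\gamma$ lie between two positive constants. Therefore $U^H_{ij}([t,t+1])\ll1$ and $\sum_jU^H_{ij}([t,t+\max a_\gamma])\gg1$ for $t\ge0$. Appending fixed connecting paths, we find $b$ such that $U^H_{ij}([t,t+b))\gg1$ for all $i,j\in H$ and $t\ge0$.

An integer $k\ge0$ is a sum of $l$ non-negative integers in $\asymp(1+k)^{l-1}$ ways. This gives the upper bound for $U_{ij}$. Applied to a longest chain, it also gives $\sum_{i,j}U_{ij}([t,t+b'])\gg(1+t)^{T-1}$ for some $b'$. The number of paths with $a_\sigma\le t$ is $\sum_{i,j}\int_{[0,t]}e^{qu}dU_{ij}(u)$, and (a) follows.

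(b) For $\operatorname{Re}\zeta>0$, the Laplace transform $\mathcal L(\zeta)$ of $U_{ij}$ is an entry of $(\mathrm{Id}-A(q+\zeta))^{-1}$. So $\mathcal L$ is meromorphic on $\mathbb C$. As $x\downarrow0$, the transform of $U^H_{i'j'}$ at $x+\ii y$ is $O(1/x)$. It is bounded unless $H$ is critical and $A_H(q+\ii y)w=w$ for some $w\ne0$. In that case $|w|\le A_H(q)|w|$ entrywise, and the Perron--Frobenius theorem gives equality and $|w|>0$. Equality in the triangle inequality then gives
\[
\frac{w_{\iota(\gamma)}}{|w_{\iota(\gamma)}|}=e^{-\ii ya_\gamma}\frac{w_{v(\gamma)}}{|w_{v(\gamma)}|}
\]
for all edges of $H$. Thus $ya_\sigma\in2\pi\Z$ for all closed paths in $H$. Consequently the poles $\ii y$ of $\mathcal L$ on the imaginary axis have order at most $T$, and order $T$ implies $y\mathcal P\subset2\pi\Z$.

Let $f$ be a Schwartz function whose Fourier transform $\hat f$ has compact support. Let $\ii y_1,\dots,\ii y_l$ be the poles of $\mathcal L$ with $y_k\in\supp\hat f$, and write
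\[
\mathcal L(\zeta)=\mathcal L_0(\zeta)+\sum_{k\le l}\sum_{m\le T}b_{km}(\zeta-\ii y_k)^{-m},
\]
with $\mathcal L_0$ holomorphic near $\ii\supp\hat f$. Apply Fourier inversion to the convolution of $f$ with $e^{-xu}dU_{ij}(u)$ and let $x\downarrow0$. This yields
\[
(U_{ij}*f)(t)=\sum_{k,m}b_{km}\int_0^\infty\frac{u^{m-1}e^{\ii y_ku}}{(m-1)!}f(t-u)\,du+\frac1{2\pi}\int\mathcal L_0(\ii y)\hat f(y)e^{\ii yt}dy.
\]
The last term tends to zero by the Riemann--Lebesgue lemma. So (b) holds for $f$, with the trigonometric polynomial $\Phi_f(t):=\sum_kb_{kT}\hat f(y_k)e^{\ii y_kt}/(T-1)!$.

Put $\|z\|:=\sup_t(1+|t|)^{T+1}|z(t)|$. By (a), $|(U_{ij}*z)(t)|\ll\|z\|(1+|t|)^{T-1}$. In particular $\sup|\Phi_f|=\limsup_{t\to\infty}|\Phi_f(t)|\ll\|f\|$. The given $z$ is a limit in this norm of smooth functions with compact support, and hence of functions $f$ as above. The corresponding $\Phi_f$ converge uniformly, and their limit has the required properties.
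\end{proof}

\section{Proofs of the main results}

\subsection{Non-overlapping constructions}

The paths, with their data $J_\sigma,c_\sigma,m_\sigma$, form trees as in Lemma \ref{select}. To check \eqref{BN}, note that the paths $\tau$ with $R^{-1}\le c_\tau/c_\sigma\le R$ split into boundedly many families of pairwise incomparable paths. Within a family the interiors $J^\circ_\tau$ are disjoint, and each contains a ball of radius $\gg c_\sigma/R$. The cylinder sets of the neighbours of $\sigma$ among these paths lie in a ball of radius $\ll Rc_\sigma$. Comparing volumes gives \eqref{BN}. By Lemmas \ref{renewal}(a) and \ref{select}, for large $t$,
\begin{equation}\label{count}
\phi^*(t)\asymp\phi(t)\asymp e^{qt}t^{T-1}.
\end{equation}

\begin{prop}\label{order}
Under \eqref{NO} we have $F_\mu(t)\asymp e^{qt}t^{T-1}$ for large $t$.
\end{prop}

\begin{proof}
We have $\mu=\sum_{\sigma\in\partial\Lambda(t)}\mu_\sigma$, and $F_{\mu_\sigma}(t)\le2$ for these $\sigma$. By subadditivity, $F_\mu(t)\ll\phi(t)$.

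For the lower bound we first show that $V_1(\mu_\sigma)\gg m_\sigma c_\sigma^r$ uniformly in $\sigma$. Consider the descendants $\tau$ of $\sigma$ that are the first on their branches to satisfy $c_\tau\le\delta c_\sigma$. They satisfy $c_\tau>\underline c\delta c_\sigma$. Since at least two edges leave each vertex, their number tends to infinity as $\delta\to0$, uniformly in $\sigma$. Fix $\delta$ so that this number exceeds $L(1/\underline c)$. Those $\tau$ for which $J_\tau$ meets a given ball of radius $\underline c\delta c_\sigma$ are neighbours of one another. So every such ball misses some $J_\tau$. As $m_\tau\gg m_\sigma$, the claim follows.

For $\sigma\in\Lambda(t)$ we now get $F_{\mu_\sigma}(t)-1\ge\min\{1,e^tV_1(\mu_\sigma)\}\gg1$. Paths that are not neighbours are incomparable, so Lemma \ref{basic}(b) applies and gives $F_\mu(t)\gg\phi^*(t)$. It remains to use \eqref{count}.
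\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Proposition \ref{order} and Lemma \ref{transfer}.
\end{proof}

\subsection{Map-specified constructions}

In this subsection the hypotheses of Theorem \ref{thm2} are in force. Thus $F_{\mu_\sigma}(t)=F_{\nu_{v(\sigma)}}(t+\log(m_\sigma c_\sigma^r))$. Put
\[
\mathcal E_\sigma(\alpha,t):=\card(\alpha\cap J_\sigma^\circ)+e^t\int\dist(x,\alpha)^rd\mu_\sigma.
\]
We first show that points outside $J_\sigma^\circ$ are of little use for $\mu_\sigma$.

\begin{lem}\label{boundary}
There are $\varepsilon\in(0,q)$ and $C$ such that, for all $\sigma\in\Omega^*$, all $t\ge0$ and all non-empty finite $\alpha$,
\[
F_{\mu_\sigma}(t)\le\mathcal E_\sigma(\alpha,t)+Ce^{(q-\varepsilon)t}.
\]
\end{lem}

\begin{proof}
Call a path $\tau$ deep if $\dist(J_\tau,\R^d\setminus J^\circ_{\iota(\tau)})\ge c_\tau$. By similarity, a path containing a deep subpath is deep. Extending the path in \eqref{SOSC}, we find a deep path $\omega_H$ in each critical component $H$.

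In each block of $N+|\omega_H|$ steps, the random path from the proof of Lemma \ref{renewal} runs through $\omega_H$ with conditional probability bounded below. So the sum of $e^{-qa_\tau}$ over the paths of length $k$ in $H$ that are not deep decays exponentially in $k$. If $H$ is not critical, the same is true of the sum over all paths of length $k$ in $H$. Since $a_\tau\le k\max a_\gamma$, splitting paths according to components shows that
\[
\sum_{\tau\text{ not deep}}e^{-(q-\varepsilon)a_\tau}<\infty
\]
for some $\varepsilon\in(0,q)$. Hence there are $\ll e^{(q-\varepsilon)t}$ paths that are not deep and have $a_\tau\le t$.

Let $i=v(\sigma)$. Stop each infinite path from $i$ at its first initial segment $\tau$ that is deep or has $a_\tau>t$. There are $\ll e^{(q-\varepsilon)t}$ stopped paths. Let $\beta$ contain one point from each of their cylinder sets, and put
\[
h(x):=\max\{0,\dist(x,\beta)^r-\dist(x,\R^d\setminus J_i^\circ)^r\}.
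\]
For a stopped path $\tau$, we have $h=0$ on $J_\tau$ if $\tau$ is deep. Otherwise $h\le c_\tau^r$ on $J_\tau$ and $e^tp_\tau c_\tau^r<1$. Therefore $\card\beta+e^t\int h\,d\nu_i\ll e^{(q-\varepsilon)t}$.

Finally let $\alpha':=(\alpha\cap J_\sigma^\circ)\cup S_\sigma(\beta)$. Distinguishing whether a point of $\alpha$ nearest to $x$ lies in $J_\sigma^\circ$ or not, we get
\[
\dist(x,\alpha')^r\le\dist(x,\alpha)^r+c_\sigma^rh(S_\sigma^{-1}x).
\]
Integrate this with respect to $e^t\mu_\sigma$ and use $m_\sigma c_\sigma^r\le1$.
\end{proof}

Summing over cylinder sets with disjoint interiors, and using subadditivity for the lower bounds, we obtain for $t\ge0$ and each fixed $k\ge0$
\begin{gather}
0\le\sum_{\sigma\in\Omega_k}F_{\mu_\sigma}(t)-F_\mu(t)\le C_ke^{(q-\varepsilon)t},\label{add1}\\
0\le\sum_{\gamma\in\Omega_1(i)}F_{\nu_{v(\gamma)}}(t-a_\gamma)-F_{\nu_i}(t)\ll e^{(q-\varepsilon)t}.\label{add2}
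\end{gather}

\begin{prop}\label{Fasym}
As $t\to\infty$,
\[
F_{\nu_i}(t)=e^{qt}t^{T-1}(\Phi_i(t)+o(1)),\qquad F_\mu(t)=e^{qt}t^{T-1}(\Phi(t)+o(1)).
\]
The $\Phi_i$ are almost periodic and have all elements of $\mathcal P$ as periods. Moreover $\Phi(t)=\sum_i\chi_i^q\Phi_i(t+\log\chi_i)$ and $\inf\Phi>0$.
\end{prop}

\begin{proof}
Put $g_i(t):=e^{-qt}(F_{\nu_i}(t)-1)$, so that $0\le g_i(t)\le e^{(1-q)t}$. Define continuous functions $z_i$ by
\[
g_i(t)=z_i(t)+\sum_{\gamma\in\Omega_1(i)}e^{-qa_\gamma}g_{v(\gamma)}(t-a_\gamma).
\]
Then $|z_i(t)|\ll e^{(1-q)t}$ for $t\le0$, and $|z_i(t)|\ll e^{-\varepsilon t}$ for $t\ge0$ by \eqref{add2}. After $k$ iterations of this equation the remainder is at most
\[
e^{(1-q)t}\sum_{\sigma\in\Omega_k(i)}p_\sigma c_\sigma^r\le e^{(1-q)t}\,\overline c^{\,rk}.
\]
Hence $g_i=\sum_jU_{ij}*z_j$, and Lemma \ref{renewal}(b) gives the formula for $F_{\nu_i}$. The formula for $F_\mu$ follows from \eqref{add1} with $k=0$. By Proposition \ref{order} and almost periodicity, $\inf\Phi=\liminf_{t\to\infty}\Phi(t)>0$.
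\end{proof}

The function $F_\mu$ only determines the convex minorant
\[
W_n:=\sup_{t\in\R}e^{-t}(F_\mu(t)-n)\le V_n(\mu).
\]
An argument of Shapley--Folkman type shows that the difference is negligible. Define $t_n$ by $e^{qt_n}=n(q^{-1}\log n)^{1-T}$, so that
\begin{equation}\label{tn}
e^{qt_n}t_n^{T-1}\sim n,\qquad ne^{-t_n}=q^{-(T-1)/q}R_n.
\end{equation}

\begin{lem}\label{convex}
We have $V_n(\mu)=W_n+o(R_n)$.
\end{lem}

\begin{proof}
Fix $k$ and let $n>\card\Omega_k$. The concave function
\[
\lambda\mapsto\sum_{\sigma\in\Omega_k}\min_{m\ge1}\big(\lambda m+V_m(\mu_\sigma)\big)-\lambda n=\lambda\Big(\sum_{\sigma\in\Omega_k}F_{\mu_\sigma}(-\log\lambda)-n\Big)
\]
tends to $0$ as $\lambda\downarrow0$, is positive for small $\lambda$, and is negative for large $\lambda$. So it has a maximum at some $\lambda=e^{-t}$. Let $n_\sigma^-$ and $n_\sigma^+$ be the least and greatest minimizers for $\sigma$ at this point. The one-sided derivatives show that $\sum n_\sigma^-\le n\le\sum n_\sigma^+$. Also $n_\sigma^+\le F_{\mu_\sigma}(t)$. Replacing $n_\sigma^-$ by $n_\sigma^+$ for one $\sigma$ at a time, we find minimizers $n_\sigma$ with
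\[
0\le n-\sum_\sigma n_\sigma\le\max_\sigma F_{\mu_\sigma}(t).
\]
By \eqref{add1},
\begin{align*}
V_n(\mu)\le\sum_\sigma V_{n_\sigma}(\mu_\sigma)&=e^{-t}\sum_\sigma\big(F_{\mu_\sigma}(t)-n_\sigma\big)\\
&\le W_n+e^{-t}\Big(\max_\sigma F_{\mu_\sigma}(t)+C_ke^{(q-\varepsilon)t}\Big).
\end{align*}
Since $n\le\sum_\sigma F_{\mu_\sigma}(t)$, we have $t\to\infty$ as $n\to\infty$. For large $n$ it follows that $n\le2F_\mu(t)$, so $t\ge t_n-B$. For large $n$ the last bracket is at most $C\overline c^{\,qrk}e^{qt}t^{T-1}$, by Proposition \ref{Fasym}. Here $B$ and $C$ do not depend on $k$. As $e^{(q-1)t}t^{T-1}$ is eventually decreasing, \eqref{tn} gives
\[
\limsup_{n\to\infty}\frac{V_n(\mu)-W_n}{R_n}\ll\overline c^{\,qrk}.
\]
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) We have
\[
\frac{W_n}{ne^{-t_n}}=\sup_{u\in\R}e^{-u}\Big(\frac{F_\mu(t_n+u)}n-1\Big).
\]
For $B$ and $n$ large, the expression under the supremum is negative when $u\le-B$, and is $\ll e^{(q-1)u}(1+u)^{T-1}$ when $u\ge B$. For bounded $u$ we have, uniformly, $F_\mu(t_n+u)/n=e^{qu}\Phi(t_n+u)+o(1)$. Therefore
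\[
\frac{W_n}{ne^{-t_n}}=\Psi_0(t_n)+o(1),\qquad\Psi_0(t):=\sup_{u\in\R}e^{-u}\big(e^{qu}\Phi(t+u)-1\big).
\]
Since $\Phi$ lies between two positive constants, so does $\Psi_0$, and the last supremum may be restricted to a fixed bounded interval. Hence
\[
|\Psi_0(t)-\Psi_0(t')|\ll\sup_u|\Phi(t+u)-\Phi(t'+u)|.
\]
So $\Psi_0$ is almost periodic and has every period of $\Phi$. By Lemma \ref{convex} and \eqref{tn}, (a) holds with
\[
\Psi(x):=q^{-(T-1)/q}\,\Psi_0\big(q^{-1}(x+(T-1)\log q)\big).
\]

(b) If $\mathcal P=\R$, each $\Phi_i$ is a constant $\kappa_i\ge0$, and $\Phi=\kappa$. By \eqref{add2}, $A(q)$ fixes $(\kappa_i)$. The supremum defining $\Psi_0$ is attained at the point $u_0$ with $e^{-qu_0}=(1-q)\kappa$, and equals $e^{-u_0}q/(1-q)$. This gives the stated limit.

Now put $t=t_n+u_0$. Then $F_\mu(t)\sim n/(1-q)$ and $e^tV_n(\mu)\sim nq/(1-q)$. For fixed $k$ it follows that
\[
\sum_{\sigma\in\Omega_k}\mathcal E_\sigma(\alpha_n,t)\le n+(1+o(1))e^tV_n(\mu)\sim F_\mu(t).
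\]
By Proposition \ref{Fasym}, $F_{\mu_\sigma}(t+u)/F_\mu(t)\to\varrho_\sigma e^{qu}$ for every $u$, and $\sum_{\sigma\in\Omega_k}\varrho_\sigma=1$. Together with Lemma \ref{boundary}, this forces $\mathcal E_\sigma(\alpha_n,t)/F_\mu(t)\to\varrho_\sigma$ for each $\sigma\in\Omega_k$.

Let $x$ be a limit point of $\card(\alpha_n\cap J_\sigma^\circ)/F_\mu(t)$. Lemma \ref{boundary}, applied at $t+u$, gives
\[
\varrho_\sigma e^{qu}\le x+e^u(\varrho_\sigma-x)\qquad(u\in\R).
\]
Equality holds at $u=0$, so the derivatives agree there, that is, $x=(1-q)\varrho_\sigma$. Thus $\card(\alpha_n\cap J_\sigma^\circ)/n\to\varrho_\sigma$ for all $\sigma$. For each $k$ these limits sum to one over $\Omega_k$, and $|J_\sigma|\le\overline c^{\,k}$. Weak convergence follows.
\end{proof}

\subsection{Overlapping constructions}

We now work under the hypotheses of Theorem \ref{thm3}. After rescaling, all $\supp\nu_i$ lie in a half-open cube $I_0$ of diameter one. Put $f:=F_{\nu_1}$. If $\omega$ is a path from $j$ to $l$, then $\nu_j\ge p_\omega\nu_l\circ S_\omega^{-1}$. So there is $b_0>0$ with
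\begin{equation}\label{compare}
F_{\nu_j}(t)\ge F_{\nu_l}(t-b_0)\quad\text{for all $j,l,t$}.
\end{equation}
Hence $F_\mu\asymp f$. Also $\nu_1$ has infinite support, so $f(t)\to\infty$.

For a half-open dyadic subcube $I$ of $I_0$, let $J_I:=I$, $c_I:=|I|$ and
\[
\lambda_I:=\sum_\sigma p_\sigma\,\nu_{v(\sigma)}\circ S_\sigma^{-1},\qquad m_I:=\lambda_I(\R^d).
\]
The sum is over those $\sigma\in\Gamma(c_I)$ that start at $1$ and for which $S_\sigma(\supp\nu_{v(\sigma)})$ meets $I$. Then $\nu_1|_I\le\lambda_I\le\nu_1$, and $\lambda_{I'}\le\lambda_I$ for $I'\subset I$. The dyadic tree clearly satisfies \eqref{BN}. From now on $\Lambda,\phi,\phi^*$ refer to this tree. For $t\ge0$ the cubes in $\partial\Lambda(t)$ partition $I_0$, and subadditivity gives
\begin{equation}\label{fphi}
f(t)\ll\phi(t).
\end{equation}

\begin{lem}\label{mult}
There is $b>0$ such that, for $t\ge0$ and $u\in\R$,
\begin{equation}\label{super}
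f(t+u+b)\ge\phi^*(t)\,(f(u)-1).
\end{equation}
Under the weak separation condition there is also $C$ with $f(t+u)\le C\phi(t)f(u)$.
\end{lem}

\begin{proof}
Let $I\in\Lambda(t)$. The measure $\lambda_I$ is a convex combination of measures $m_I\nu_j\circ S^{-1}$, where $S$ has ratio at least $\underline c\,c_I$. By concavity and \eqref{compare}, with $b:=b_0-r\log\underline c$,
\[
F_{\lambda_I}(t+u+b)\ge\min_jF_{\nu_j}(u+b_0)\ge f(u).
\]
Moreover $\lambda_I$ is carried by the closed $c_I$-neighbourhood of $I$, which has diameter at most $3c_I$. If $I$ and $I'$ are not neighbours, these neighbourhoods are more than $3(c_I+c_{I'})$ apart. In particular, the sum of the $\lambda_I$ over a family without neighbours is at most $\nu_1$. Lemma \ref{basic}(b) now gives \eqref{super}.

Under weak separation, $\lambda_I$ is a sum of at most $L_0$ measures $w\nu_j\circ S^{-1}$, where $w\le m_I$ and $S$ has ratio at most $c_I$. For $I\in\partial\Lambda(t)$ this gives $F_{\lambda_I}(t+u)\le L_0\max_jF_{\nu_j}(u)\ll f(u)$. Sum over $I\in\partial\Lambda(t)$ and use $\nu_1\le\sum_I\lambda_I$.
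\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $\xi:=\liminf_{u\to\infty}u^{-1}\log f(u)$. Uniform grids give $f(u)\le2^{kd}+e^u2^{-kr}$ for all $k$, so $\xi\le d/(d+r)$.

Choose $u_0$ with $f(u_0)\ge3$. Whenever $\phi^*(t)\ge2$, \eqref{super} implies
\[
f(t+u+b)-2\ge\phi^*(t)(f(u)-2).
\]
Hence $f(u_0+k(t+b))\ge\phi^*(t)^k$ for all $k$. As $f$ is increasing, we conclude that
\[
\phi^*(t)\le e^{\xi(t+b)}\qquad(t\ge0);
\]
for $\phi^*(t)\le1$ this is trivial. Since $\supp\nu_1$ has more than one point, $\phi^*(t)\ge2$ for large $t$. So $\xi>0$.

Apply Lemma \ref{select} with $B$ so large that $C_0e^{-\xi B}\le1/2$. The function $h(t):=e^{-\xi t}\phi(t)$ vanishes for $t<0$ and satisfies $h(t)\le C_Be^{\xi b}+h(t-B)/2$. It is therefore bounded, and \eqref{fphi} gives $F_\mu(t)\ll e^{\xi t}$. By the definition of $\xi$, we also have $F_\mu(t)\gg e^{\xi't}$ for every $\xi'<\xi$. Lemma \ref{transfer} now shows that $D=r\xi/(1-\xi)\in(0,d]$ is the quantization dimension and that $\overline Q_r^D(\mu)<\infty$.

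Under weak separation, Lemma \ref{mult} gives $f(kt)\le(C\phi(t))^kf(0)$ for all $k$, so $C\phi(t)\ge e^{\xi t}$ for $t>0$. Thus $\phi(t)\asymp e^{\xi t}$, and $\phi^*(t)\asymp e^{\xi t}$ for large $t$ by Lemma \ref{select}. Now \eqref{super} with $u=u_0$ gives $F_\mu(t)\gg e^{\xi t}$. By Lemma \ref{transfer}, $\underline Q_r^D(\mu)>0$.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples concern Theorem \ref{thm2}. If its formula holds with $T=1$, then substituting $n=xe^{qt}$ in the definition of $F_\mu$ gives
\begin{equation}\label{back}
e^{-qt}F_\mu(t)=\inf_{x>0}\big(x+x^{1-1/q}\Psi(qt+\log x)\big)+o(1).
\end{equation}
The infimum is an almost periodic function of $t$, and it is constant if $\Psi$ is.

\begin{example}[The maps must be specified]
Take one vertex and two loops with probabilities $1/2$ and ratios $c_1,c_2\le1/10$, such that $a_1/a_2$ is irrational. For $l\in\{1,1/2\}$, let rule $l$ place the children of $[0,1]$ at $[0,c_1]$ and $l(1-c_2)+[0,c_2]$, and similarly in any other interval. Using rule $l$ throughout produces a self-similar measure $\nu^{(l)}$, which is the image of $\nu^{(1)}$ under $x\mapsto lx$. By Proposition \ref{Fasym}, $e^{-qt}F_{\nu^{(l)}}(t)\to l^{rq}\kappa$ for some $\kappa>0$.

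If rule $l$ is used from generation $k$ onwards, Lemma \ref{basic} gives
\[
F_\mu(t)=\sum_{\sigma\in\Omega_k}F_{\nu^{(l)}}(t-a_\sigma)+O(1).
\]
As $\sum_{\sigma\in\Omega_k}e^{-qa_\sigma}=1$, the limit of $e^{-qt}F_\mu(t)$ is again $l^{rq}\kappa$. For fixed $t$, changing the rules only in sufficiently late generations changes $F_\mu(t)$ arbitrarily little. So if the two rules alternate on sufficiently long blocks of generations, $e^{-qt}F_\mu(t)$ does not converge. By \eqref{back}, neither does $V_n(\mu)/R_n$, although $\mathcal P=\R$ and \eqref{gap} holds.
\end{example}

\begin{example}[Condition \eqref{SOSC} is needed]
Take $r=1$, the maximum norm on $\R^2$, a large even integer $b$, and three vertices with $\chi_i=1/3$. Let $J_1=[0,1]^2$. Vertex $1$ has $b$ loops $x\mapsto(x+(l,0))/b$, $0\le l<b$, each of probability $b^{-2}$. It also has an edge to vertex $3$, of probability $1-1/b$, whose map sends the unit square $J_3$ onto $[0,1/b]\times[2/b,3/b]$. Vertex $2$ is a copy of vertex $1$, reflected in the horizontal axis and translated by $(\theta,0)$, where $0<\theta\le2/3$. The square $J_3$ lies far away, and vertex $3$ has two loops with disjoint images, probability $1/2$ and ratio $2^{-9}$. Then \eqref{NO} holds, $q=1/3$, $T=1$, and $F_{\nu_3}(t)\ll1+e^{t/10}$. Implied constants will not depend on $b$.

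Apart from $\nu_3/3$, the measure $\mu$ consists of $2b^k$ copies of $\nu_3$ for each level $k\ge0$, each of mass $(1-1/b)b^{-2k}/3$. They lie within $3b^{-k-1}$ of the points $(lb^{-k},0)$ and $(\theta+lb^{-k},0)$, $0\le l<b^k$. For $k\ge1$ define $\tau_k$ by $e^{\tau_k}=b^{3k+1/2}$.

If $\dist(b^k\theta,\Z)\ge1/4$, the copies of level $k$ are more than $b^{-k}/5$ apart. A copy with no point of $\alpha$ within $b^{-k}/10$ contributes at least $\sqrt b/40\ge1$ to $e^{\tau_k}\int\dist(x,\alpha)\,d\mu$. Hence $F_\mu(\tau_k)\ge2b^k$.

If $\dist(b^k\theta,\Z)\le1/b$, use the points $(lb^{-k},0)$, $0\le l\le(1+\theta)b^k+1$, for all levels $\ge k$. These levels then contribute $O(b^{k-1/2})$ to the weighted integral. By subadditivity, the levels $j<k$ and $\nu_3/3$ add at most
\[
O\Big(\sum_{j<k}b^j\,b^{(3(k-j)+1/2)/10}\Big)=O(b^{k-1/2}).
\]
Hence $F_\mu(\tau_k)\le1.9\,b^k$.

Let the expansion of $\theta$ in base $b$ consist of ever longer alternating blocks of the digits $0$ and $b/2$. Then both cases occur on arbitrarily long runs of consecutive $k$. So $b^{-k}F_\mu(\tau_k)$ is not an almost periodic sequence up to $o(1)$. By \eqref{back}, the formula in Theorem \ref{thm2}(a) fails.
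\end{example}

The last two examples concern Theorem \ref{thm3}.

\begin{example}[The lower coefficient may vanish]
Let $\mu$ be the self-similar measure with equal weights for the maps $x\mapsto(x+a)/3$, $a\in\{0,1,\sqrt2\}$. Its similarity dimension is one, and the translation parts of distinct words of length $k$ differ by $\gg9^{-k}$. Hochman \cite[Theorem 1.1]{Ho} proved that, under such exponential separation, the dimension of a self-similar measure on $\R$ is the minimum of one and its similarity dimension. So $\mu$ has local dimension one almost everywhere, which implies $D_r(\mu)=1$.

On the other hand, Kenyon \cite{Ke} proved that the attractor for the digits $\{0,1,u\}$ is a Lebesgue null set whenever $u$ is irrational. So $\supp\mu$ can be covered by $o(1/\delta)$ intervals of length $\delta$. Hence $n^rV_n(\mu)\to0$.
\end{example}

\begin{example}[For reducible graphs the dimension may not exist]
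This example is in the spirit of the overlapping inhomogeneous self-similar sets of \cite{BFM}. Let $\theta_j:=\sum_{l=2}^j2^{-l!}$ and $\theta:=\lim_j\theta_j$. Vertex $1$ has four loops $x\mapsto(x+a+\theta a')/2$, $a,a'\in\{0,1\}$, each of probability $1/16$, and an edge to vertex $2$ of probability $3/4$. This edge and both loops at vertex $2$ carry the map $x\mapsto x/2$. Then $\nu_2=\delta_0$ and
\[
\nu_1=\frac34\sum_{k\ge0}16^{-k}\sum_{0\le l,l'<2^k}\delta_{2^{-k}(l+\theta l')}.
\]

Let $j$ be large and $k=j!$. Since $2^k\theta_j$ is an odd integer, the $4^k$ numbers $l+\theta_jl'$ are distinct multiples of $2^{-k}$. Also $0\le(\theta-\theta_j)l'\le2^{-k-1}$. So the atoms of level $k$ are at least $4^{-k}/2$ apart. For $n=4^k/2$ this gives $V_n(\mu)\gg4^k16^{-k}4^{-kr}\asymp n^{-1-r}$.

Now let $k=\lfloor\sqrt j\rfloor\,j!$ and $\alpha:=2^{-k-j!}\Z\cap[0,2]$, so that $n:=\card\alpha=2^{k(1+o(1))}$. The atoms of levels at most $k$ lie within $\theta-\theta_j\le2^{1-(j+1)!}$ of $\alpha$. The others have total mass at most $4^{-k}$ and lie within $2^{-k}$ of $\alpha$. Hence $V_n(\mu)\le n^{-2-r+o(1)}$. For every $r>0$ we conclude that
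\[
\underline D_r(\mu)\le\frac r{r+2}<\frac r{r+1}\le\overline D_r(\mu).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BFM} S. Baker, J. M. Fraser and \'A. M\'ath\'e, Inhomogeneous self-similar sets with overlaps, Ergodic Theory Dynam. Systems 39 (2019), 1--18.

\bibitem{Fa} K. J. Falconer, Dimensions and measures of quasi self-similar sets, Proc. Amer. Math. Soc. 106 (1989), 543--554.

\bibitem{GL00} S. Graf and H. Luschgy, Foundations of quantization for probability distributions, Lecture Notes in Math. 1730, Springer, 2000.

\bibitem{GL01} S. Graf and H. Luschgy, Asymptotics of the quantization errors for self-similar probabilities, Real Anal. Exchange 26 (2000/01), 795--810.

\bibitem{GL05} S. Graf and H. Luschgy, The point density measure in the quantization of self-similar probabilities, Math. Proc. Cambridge Philos. Soc. 138 (2005), 513--531.

\bibitem{GN98} R. M. Gray and D. L. Neuhoff, Quantization, IEEE Trans. Inform. Theory 44 (1998), 2325--2383.

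\bibitem{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, Ann. of Math. 180 (2014), 773--822.

\bibitem{Ke} R. Kenyon, Projecting the one-dimensional Sierpinski gasket, Israel J. Math. 97 (1997), 221--238.

\bibitem{KNZ} M. Kesseb\"ohmer, A. Niemann and S. Zhu, Quantization dimensions of compactly supported probability measures via R\'enyi dimensions, Trans. Amer. Math. Soc. 376 (2023), 4661--4678.

\bibitem{KZ} M. Kesseb\"ohmer and S. Zhu, The quantization for Markov-type measures on a class of ratio-specified graph directed fractals, arXiv:1406.3257.

\bibitem{La} S. P. Lalley, The packing and covering functions of some self-similar fractals, Indiana Univ. Math. J. 37 (1988), 699--709.

\bibitem{LN} K.-S. Lau and S.-M. Ngai, Multifractal measures and a weak separation condition, Adv. Math. 141 (1999), 45--96.

\bibitem{MW} R. D. Mauldin and S. C. Williams, Hausdorff dimension in graph directed constructions, Trans. Amer. Math. Soc. 309 (1988), 811--829.

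\bibitem{PS} Y. Peres and B. Solomyak, Existence of $L^q$ dimensions and entropy dimension for self-conformal measures, Indiana Univ. Math. J. 49 (2000), 1603--1621.

\bibitem{P04} K. P\"otzelberger, The quantization error of self-similar distributions, Math. Proc. Cambridge Philos. Soc. 137 (2004), 725--740.

\bibitem{RS} M. K. Roychowdhury and K. Simon, Quantization dimension for self-similar measures of overlapping construction, arXiv:2208.11749.

\bibitem{Sch} A. Schief, Separation properties for self-similar sets, Proc. Amer. Math. Soc. 122 (1994), 111--115.

\bibitem{Zover} S. Zhu, Asymptotic order of the quantization error for a class of self-similar measures with overlaps, preprint.

\bibitem{ZZS} S. Zhu, Y. Zhou and Y. Sheng, Exact convergence order of the $L_r$-quantization error for Markov-type measures, arXiv:1611.05585.

\end{thebibliography}

\end{document}
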